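\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Thresholds for Local Coordinate-Wise Linear Properties of Randomly Punctured Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random Reed--Solomon codes and random one-point algebraic geometry (AG) codes are known to have the same threshold rates as random linear codes for local coordinate-wise linear (LCL) properties. We show that the algebraic structure is not needed. A random puncturing of \emph{any} linear code of relative distance $1-\eta$ has the random linear code threshold, on both sides, once $\eta$ is below a constant that does not depend on the field size. At distance $\eps$ below the threshold, a given local profile appears with probability at most $\eta^{(1-o(1))\eps n}$ as $\eta\to0$, and this exponent is optimal.

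For AG codes with an arbitrary divisor we prove the sharper bound $n^{O(b)}(e\eta/\eps)^{\eps n-b}$, where $b$ is the locality. It improves the known bounds already for Reed--Solomon codes.

As a consequence, every linear code of sufficiently large constant relative distance approaches the generalized Singleton bound for list decoding after random puncturing, and matches random linear codes for list recovery.
\end{abstract}

\section{Introduction}

A code $\cC\subseteq\F_q^n$ is $(\rho,L)$ list decodable if no Hamming ball of radius $\rho n$ holds more than $L$ codewords. List recovery is the generalization in which each received symbol is replaced by a set of $\ell$ candidates. Random linear codes are the usual yardstick for both tasks, and one would like to know which structured ensembles do equally well.

Random puncturing is a natural source of such ensembles. One fixes a long linear code $\cD$, the \emph{mother code}, and keeps $n$ randomly chosen coordinates. Puncturing the Hadamard code gives a random linear code. Puncturing a long Reed--Solomon or AG code gives a random Reed--Solomon or AG code. All of these mother codes have relative distance close to $1$. We prove that this property alone accounts for their local behavior.

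\subsection{Background on Randomly Punctured Codes}

Randomly punctured Reed--Solomon codes achieve list decoding capacity~\cite{BGM,GZ}. They come within $\eps$ of the generalized Singleton bound over fields of size $n\cdot2^{O(L/\eps)}$~\cite{AGGLZ}, and AG codes do so over fields of constant size~\cite{BDGZ}. These proofs depend on the fact that codewords are functions on an irreducible curve.

Less is known for a general mother code. Rudra and Wootters~\cite{RW} reach capacity at large radius up to logarithmic factors, including a factor $\log q$. Ferber, Kwan and Sauermann~\cite{FKS} reach it up to a constant factor. Goldberg, Shangguan and Tamo~\cite{GST} obtain radius close to $(1-R)/(1+R)$ at rate $R$, whereas capacity is $1-R$. Guruswami and Mosheiff~\cite{GM} transfer all local guarantees of random linear codes, but they need the mother code to have low bias, or relative distance very near the Plotkin bound $1-1/q$. Their requirement tightens as $q$ grows, and they point out that it cannot be met when $q>n$.

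\subsection{Local Coordinate-Wise Linear Properties}

Following the work of Mosheiff et al.~\cite{MRRSW} on local properties, Levi, Mosheiff and Shagrithaya~\cite{LMS} introduced LCL properties. A $b$-LCL property $\cP$ asks for $b$ distinct codewords that satisfy, at each coordinate, the linear constraints of some \emph{profile} from a family $\cF$. Failure of list decoding and failure of list recovery are examples. Each such property has a threshold rate $R_\cP$ for random linear codes.

The same threshold was shown to govern random Reed--Solomon codes in~\cite{LMS}, and random one-point AG codes by Yuan and Zhu~\cite{YZ}. Goyal, Guruswami, Sun and Wootters~\cite{GGSW} strengthened the Reed--Solomon bound. Both~\cite{YZ} and~\cite{GGSW} also close a gap in the above threshold argument of~\cite{LMS}.

\subsection{Our Contributions}

\paragraph{Informal theorem (Theorem~\ref{thm:main}).}
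Fix $b\ge2$, $0<\eps\le1$ and $K\ge0$. There is a constant
\[
\eta_0=(\eps/2)^{O(b/\eps)}\,e^{-O(K/\eps)},
\]
independent of $q$, with the following property. Let $\cP$ be a $b$-LCL property with at most $e^{Kn}$ profiles. Let $\cD$ be any linear code of length at least $2n$, dimension $Rn\le n$ and relative distance at least $1-\eta_0$. For large $n$, with probability $1-\exp(-\Omega(n))$, a random puncturing $\cC$ of $\cD$ to length $n$ satisfies
\[
\begin{cases}
\cC\notin\cP, & R\le R_\cP-\eps,\\
\cC\in\cP, & R\ge R_\cP+\eps.
\end{cases}
\]

To compare with earlier bounds, suppose that $\cD$ has length $N$ and dimension $k$, and that nonzero codewords have at most $m$ zeros. Put $\eta=m/(N-n)$. The table bounds the probability of containing one given profile when $R\le R_\cP-\eps$. We ignore shifts of $m$ and $N$ by $1$, and lower bounds on $n$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
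\begin{tabular}{l|l|l}
Reference & Mother code & Bound for one profile\\ \hline
\cite{LMS} & Reed--Solomon & $(2^b-1)\bigl((4b)^{4b}\eta/\eps\bigr)^{\eps n/(2b)}$\\
\cite[Theorem~5.1]{YZ} & one-point AG & $(2^b-1)\bigl((4b)^{4b}\eta/\eps\bigr)^{\eps n/(2b)}$\\
\cite{GGSW} & Reed--Solomon & $b\,(2eb\,\eta/\eps)^{\eps n/2}$\\ \hline
Theorem~\ref{thm:main}(a) & any linear code & $bk\exp\bigl(-(\eps-\eta)^2n/4\bigr)$, for $\eta<\eps$\\
Theorem~\ref{thm:main}(b) & any linear code & $(8/\xi)^{bk}(8\eta/\eps)^{(\eps-\xi)n}$, for $0<\xi\le\eps/2$\\
Theorem~\ref{thm:main}(c) & any AG code & $(6n^2)^b(e\eta/\eps)^{\eps n-b}$
\end{tabular}
\end{center}

Bound (a) needs only $\eta<\eps$ and suffices for families of subexponential size. Bound (b) survives a union bound over exponentially many profiles. Its exponent, like that of (c), is asymptotically optimal (Remark~\ref{rmk:sharp}). Above the threshold we need only $\eta<\eps/(2b)$. For AG codes we also drop the hypotheses $q>\binom b2$, $m<n$ and $G=mP_\infty$ of~\cite{YZ}.

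\paragraph{Technical overview.}
After passing to a quotient, the task is to show that an overdetermined linear system on $\cD^b$, with one block of equations for each sampled coordinate, has no nonzero solution. The earlier proofs track the span of the solution space over a function field. A general code has no such span.

\emph{Interpolation.} For (a) we gradually trade the constraints of the profile for constraints that make all $b$ codewords vanish at a random point. The expected dimension of the solution space turns out to be subharmonic for a random walk between the two systems. This is an interpolation argument in the spirit of~\cite{GT,BGT}.

\emph{Deletion.} For (b) we start from a sample that has a solution and delete about $\eps n$ coordinates, each of which is improbable given the remaining ones. Encoding arguments of this general kind appear in~\cite{FKS,GST,GZ}. The new ingredient is the way improbable coordinates are found.

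Let $X$ be the sum of the solution spaces obtained by omitting one constraint at a time. This space is large, but the sampled constraints have small rank on it. A tensorization inequality then shows that many of them have abnormally small rank. The difficulty is that $X$ depends on the coordinate being tested. We show that this dependence passes through a set of other coordinates, which we guess at a cost exponential in its size. Deleting the tested coordinate increases $\dim X$ by at least that size. Since $\dim X\le bk$, the total cost of all the guesses is bounded.

For AG codes the function field span takes the place of $X$, no guessing is needed, and we get (c). The tolerance of about $\eps n-b$ exceptional coordinates was first obtained, for Reed--Solomon codes and by a different argument, in~\cite{GGSW}.

\emph{Above the threshold.} Here we follow~\cite{YZ,GGSW}, and derive dimension bounds by applying the below threshold estimate to subcodes. This works in our setting because subcodes inherit the distance.

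\paragraph{Consequences.}
Any linear code of relative distance $1-(\eps/2)^{O(L/\eps)}$ is, after random puncturing to rate $R$, list decodable up to radius $\frac{L}{L+1}(1-R-\eps)$ with list size $L$. For AG codes, the condition on $1/\eta$ for list recovery improves from $(2\ell)^{O(L^2/\eps)}$ in~\cite{YZ} to $(2\ell)^{O(L/\eps)}$. See Section~\ref{sec:consequences}.

\paragraph{What remains open.}
We do not know whether (c) holds for every linear code, that is, whether the factor $(8/\xi)^{bk}$ in (b) can be removed. For list decoding this factor makes $\log(1/\eta)$ larger by a factor $O(\log(2/\eps))$ than in the AG case. We also do not reach the analogue of the alphabet size $L^{O(1/\eps)}$ known for random linear codes~\cite{GG}.

\section{Preliminaries}

\subsection{General notation}

Dimensions are over $\F_q$ unless a subscript says otherwise. For $J\subseteq[n]$ we abbreviate $J\setminus\{i\}$ to $J-i$. If $\cD\subseteq\F_q^\Omega$ is a linear code, we regard the elements of $\cD^b=\cD\otimes\F_q^b$ as maps $\Omega\to\F_q^b$. For a subspace $S\subseteq\cD^b$ and $P\in\Omega$, put $S(P)=\{f(P):f\in S\}$. A matrix $\varphi$ over $\F_q$ with $b$ columns acts on such maps pointwise.

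\subsection{Randomly punctured codes and AG codes}

\begin{defn}\label{def:model}
Let $\cD\subseteq\F_q^\Omega$ be a linear code of length $N=|\Omega|$ and dimension $k$, where $1\le k\le n<N$. Let $m\ge1$ be an integer such that every nonzero codeword has at most $m$ zeros. Sample $P_1,\dots,P_n\in\Omega$ uniformly without replacement. The \emph{random puncturing} of $\cD$ is
\[
\cC=\{(f(P_1),\dots,f(P_n)):f\in\cD\}.
\]
We write $R=k/n$ for its design rate and set $\eta=m/(N-n)$.

We say that we are in the \emph{AG case} if $\Omega$ is a set of rational places of a function field $F/\F_q$, and $\cD$ is obtained by evaluating a subspace of the Riemann--Roch space $\cL(G)$, where $G$ is a divisor of degree $m<N$ whose support avoids $\Omega$. We then identify $\cD$ with that subspace.
\end{defn}

Every subcode of $\cD$ fits the definition with the same $m$ and $\eta$, and the AG case is inherited. Write $\bP_J=(P_j)_{j\in J}$. Given $\bP_{J-i}$, the point $P_i$ takes any particular value with probability at most $1/(N-n)$.

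\subsection{Local Coordinate-Wise Linear Properties}

A \emph{$b$-local profile} is a sequence $\V=(V_1,\dots,V_n)$ of subspaces of $\F_q^b$. A code \emph{contains} $\V$ if there is an $n\times b$ matrix whose columns are distinct codewords and whose $i$-th row lies in $V_i$ for all $i$. The \emph{$b$-LCL property} $\cP$ defined by a nonempty family $\cF$ of profiles consists of the codes that contain a member of $\cF$.

A code is \emph{$(\rho,\ell,L)$ average weight list recoverable} if, for all sets $\Sigma_1,\dots,\Sigma_n\subseteq\F_q$ of size at most $\ell$ and any $L+1$ distinct codewords $x$, the average of $|\{i:x_i\notin\Sigma_i\}|$ exceeds $\rho n$. Using the maximum in place of the average gives ordinary list recovery. Taking $\ell=1$ gives list decoding.

Failure of either version is a $b$-LCL property with $b=L+1$ and
\begin{equation}\label{eq:count}
|\cF|\le(\ell+1)^{bn}.
\end{equation}
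Indeed, at coordinate $i$ we label each codeword by the position of its symbol in $\Sigma_i$, or by $0$ if the symbol is missing. The space $V_i$ requires equal entries wherever the labels are equal and nonzero.

\section{LCL Properties of Random Linear Codes}

Given $\V$, fix matrices $\varphi_i$ with kernel $V_i$. For a subspace $U\subseteq\F_q^b$ put
\[
c(U)=\sum_{i=1}^n\dim\varphi_i(U)=\sum_{i=1}^n\bigl(\dim U-\dim(V_i\cap U)\bigr).
\]
Let $b\ge2$. Call $U$ \emph{separating} if it lies in none of the hyperplanes $\{x_u=x_v\}$ with $u\ne v$. The threshold rates of~\cite{LMS} are
\begin{equation}\label{eq:threshold}
R_{\V,U}=\max_{T\subsetneq U}\frac{c(U)-c(T)}{n(\dim U-\dim T)},
\qquad
R_\cP=\min_{\V\in\cF}\ \min_{U\text{ separating}}R_{\V,U}.
\end{equation}
They lie in $[0,1]$. We recall two results. The first explains the name and is not used in our proofs.

\begin{thm}[\cite{LMS}; see {\cite[Theorem~3.2]{YZ}}]
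A random linear code of rate $R\le R_\cP-\eps$ lies in $\cP$ with probability at most $|\cF|\,q^{-\eps n+b^2}$. One of rate $R\ge R_\cP+\eps$ lies in $\cP$ with probability at least $1-q^{-\eps n+b^2}$.
\end{thm}

\begin{thm}[\cite{LMS}; see {\cite[Theorem~3.3]{YZ}}]\label{thm:LD}
If $\cP$ is the failure of $(\rho,L)$ list decodability, ordinary or average weight, then $R_\cP\ge1-\rho(1+1/L)$.
\end{thm}

\section{Punctured Codes Near the Random-Linear Threshold}

This section collects the dimension estimates for Section~\ref{sec:thresholds}. Fix $b\ge1$ and a $b$-local profile $\V$. For $f\in\cD^b$ and $J\subseteq[n]$, define
\[
\chi_i(f)=\varphi_i(f(P_i)),
\qquad
S_J=\{f\in\cD^b:\chi_j(f)=0\text{ for all }j\in J\}.
\]
The space $S_J$ depends only on $\bP_J$.

\begin{defn}
Let $\lambda>0$. The profile $\V$ has \emph{excess $\lambda$} over $k$ if $c(U)\ge(k+\lambda)\dim U$ for every subspace $U\subseteq\F_q^b$.
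\end{defn}

Since $\dim\varphi_i(U)\le\dim U$, excess $\lambda$ implies $k+\lambda\le n$. It also implies
\begin{equation}\label{eq:excess}
\sum_{i\in J}\dim\varphi_i(U)\ge(k+\lambda-s)\dim U\qquad\text{whenever }|J|=n-s.
\end{equation}

The first part of the next lemma is the standard tensorization of a Brascamp--Lieb type dimension inequality. The second part is a replacement for counting the zeros of a determinant.

\begin{lemma}\label{lem:tensor}
\leavevmode
\begin{enumerate}
\item If $\V$ has excess $\lambda$ and $|J|=n-s$, then every subspace $S\subseteq\cD^b$ satisfies
\[
\sum_{i\in J}\dim\varphi_i(S)\ge(k+\lambda-s)\dim S.
\]
\item For every subspace $A\subseteq\cD^a$, at most $m$ points $P\in\Omega$ satisfy $k\dim A(P)<\dim A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a basis $h_1,\dots,h_k$ of $\cD$ and write $f=\sum_jh_j\otimes x_j$ with $x_j\in\F_q^b$. Let $U_j$ be the space of coefficients $x_j$ of those $f\in S$ with $x_{j+1}=\dots=x_k=0$. Then $\dim S=\sum_j\dim U_j$. The $j$-th such space for $\varphi_i(S)$ contains $\varphi_i(U_j)$, so $\dim\varphi_i(S)\ge\sum_j\dim\varphi_i(U_j)$. Applying~\eqref{eq:excess} to each $U_j$ proves part~1.

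Suppose that more than $m$ points satisfy the inequality in part~2. Evaluation at these points is injective on $\cD$, so it is already injective at some $k$ of them, say $O_1,\dots,O_k$. Then $A$ embeds in $\bigoplus_jA(O_j)$, which has dimension less than $\dim A$. This is a contradiction.
\end{proof}

We next study the effect of omitting one constraint. For $i\in J$ and $Y\subseteq J$, put
\[
r_{J,i}=\dim\chi_i(S_{J-i})=\dim S_{J-i}-\dim S_J,
\qquad
X_{J,Y}=S_J+\sum_{j\in J\setminus Y}S_{J-j}.
\]
Write $X_J=X_{J,\emptyset}$ and $\Lambda_J=\dim X_J\le bk$. The coordinates that interact with $i$ form the set
\[
B_{J,i}=\{j\in J-i:\ \chi_i(S_{J-i-j})\ne\chi_i(S_{J-i})\}.
\]

\begin{lemma}\label{lem:loo}
The following hold for every realization of the points.
\begin{enumerate}
\item $\dim X_{J,Y}=\dim S_J+\sum_{j\in J\setminus Y}r_{J,j}$.
\item $j\in B_{J,i}$ if and only if $i\in B_{J,j}$. Moreover $\Lambda_{J-i}\ge\Lambda_J+|B_{J,i}|$.
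\item If $B_{J,i}\subseteq Y\subseteq J-i$, then $X_{J-i,Y}\supseteq X_{J,Y}$ and $\dim\chi_i(X_{J-i,Y})=r_{J,i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f_j\in S_{J-j}$ for $j\in J$ and that $\sum_jf_j\in S_J$. Applying $\chi_j$ gives $\chi_j(f_j)=0$, so $f_j\in S_J$. Hence the spaces $S_{J-j}/S_J$ are independent, which proves part~1.

For distinct $i,j\in J$, consider the symmetric expression
\[
\Delta_{ij}=\dim S_{J-i-j}-\dim S_{J-i}-\dim S_{J-j}+\dim S_J.
\]
It equals $\dim\chi_i(S_{J-i-j})-\dim\chi_i(S_{J-i})$. So it is nonnegative, and it is positive exactly when $j\in B_{J,i}$. It also equals $r_{J-i,j}-r_{J,j}$. By part~1 and the identity $\dim S_{J-i}=\dim S_J+r_{J,i}$, we get $\Lambda_{J-i}-\Lambda_J=\sum_{j\in J-i}\Delta_{ij}$. Part~2 follows.

The space $X_{J-i,Y}$ is the sum of $S_{J-i}$ and the spaces $S_{J-i-j}$ with $j\in(J-i)\setminus Y$. It contains $X_{J,Y}$ because $S_{J-i}\supseteq S_J$ and $S_{J-i-j}\supseteq S_{J-j}$. If $Y\supseteq B_{J,i}$, each summand has image $\chi_i(S_{J-i})$ under $\chi_i$. This proves part~3.
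\end{proof}

In the AG case we also use the following facts. They are taken from Lemma~4.4, Lemma~4.8 and the proof of Theorem~5.8 of~\cite{YZ}. We include the proofs for a general divisor.

\begin{lemma}\label{lem:ag}
In the AG case, let $W\subseteq F^b$ be an $F$-subspace with $\dim_FW=d$.
\begin{enumerate}
\item $\dim(W\cap\cD^b)\le kd$.
\item If $\V$ has excess $\lambda$ and $|J|=n-s$, then $\sum_{i\in J}\dim_F\varphi_i(W)\ge(k+\lambda-s)d$.
\item If the $F$-span of a subspace $A\subseteq\cD^a$ has dimension $d'$, then $\dim A(P)\le d'$ for all $P\in\Omega$, and $\sum_{P\in\Omega}(d'-\dim A(P))\le d'm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Projection to a suitable set of $d$ coordinates is injective on $W$. It embeds $W\cap\cD^b$ in $\cD^d$, which gives part~1.

Fix $P\in\Omega$ with valuation ring $\mathcal O_P$. The module $W\cap\mathcal O_P^b$ is saturated of rank $d$, so its reduction $U\subseteq\F_q^b$ at $P$ has dimension $d$. Reduction cannot increase the rank of a matrix, so $\dim\varphi_i(U)\le\dim_F\varphi_i(W)$. Now part~2 follows from~\eqref{eq:excess}.

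The same fact about ranks gives $\dim A(P)\le d'$. Choose $d'$ elements of $A$ and $d'$ coordinates that give a nonzero determinant. It lies in $\cL(d'G)$, so it has at most $d'm$ zeros in $\Omega$, counted with multiplicity. At $P$ the matrix has corank at least $d'-\dim A(P)$, so the determinant vanishes there to at least that order.
\end{proof}

The last lemma turns a deterministic inequality into a probability bound.

\begin{lemma}\label{lem:delete}
Let $1\le t\le n$ be an integer. For each $J\subseteq[n]$, let $Z_J\in[0,M]$ be a function of $\bP_J$. For $i\in J$, let $\pi_{J,i}\ge0$ be a random variable with $\E[\pi_{J,i}\mid\bP_{J-i}]\le\theta$. Suppose that
\begin{equation}\label{eq:delete}
(t-s)Z_J\le\sum_{i\in J}\pi_{J,i}Z_{J-i}\qquad\text{whenever }|J|=n-s\text{ and }s<t.
\end{equation}
Then $\E Z_{[n]}\le M\binom nt\theta^t\le M(en\theta/t)^t$.
\end{lemma}

\begin{proof}
Let $u_s=\max_{|J|=n-s}\E Z_J$. Taking expectations in~\eqref{eq:delete} gives $u_s\le\frac{(n-s)\theta}{t-s}u_{s+1}$ for $s<t$. Multiply these inequalities and use $u_t\le M$.
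\end{proof}

\section{Rate thresholds for randomly punctured linear codes}\label{sec:thresholds}

\begin{thm}\label{thm:main}
Let $q$ be any prime power, and let $\cC$ be a random puncturing of a linear code $\cD$, with $k,R,\eta$ as in Definition~\ref{def:model}. Let $b\ge2$, and let $\cP$ be a $b$-LCL property with profile family $\cF$. For $0<\eps\le1$, let $\beta(\eps)$ be the infimum of $1$ and all of the following quantities whose conditions hold:
\begin{align*}
\mathrm{(a)}\quad&bk\exp\bigl(-(\eps-\eta)^2n/4\bigr),&&\text{if }\eta<\eps;\\
\mathrm{(b)}\quad&(8/\xi)^{bk}\,(8\eta/\eps)^{(\eps-\xi)n},&&\text{if }0<\xi\le\eps/2\text{ and }n\ge64b/\xi^2;\\
\mathrm{(c)}\quad&(6n^2)^b\,(e\eta/\eps)^{\eps n-b},&&\text{in the AG case, if }\eps n\ge b.
\end{align*}
\begin{enumerate}
\item \textbf{Below the threshold.} If $R\le R_\cP-\eps$, then $\Pr[\cC\in\cP]\le|\cF|\,\beta(\eps)$.
\item \textbf{Above the threshold.} If $R\ge R_\cP+\eps$ and $\eps n\ge4b$, then $\Pr[\cC\notin\cP]\le b^2k\,\beta\bigl(\eps/(2b)\bigr)$.
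\end{enumerate}
\end{thm}

The informal theorem follows by using (b) with $\xi=\eps/2$ in part~1, and (a) in part~2. Taking $\xi=1/\log(1/\eta)$ in (b) gives $\beta(\eps)\le\eta^{(1-o(1))\eps n}$ as $\eta\to0$, for fixed $b$ and $\eps$ and sufficiently large $n$.

We define $\beta$ by the same formulas when $b=1$. Note that $\beta(\eps)$ does not increase when $b$ or $k$ is decreased.

\subsection{Below the random linear codes threshold}

Both parts of Theorem~\ref{thm:main} rest on the following estimate for a single profile.

\begin{thm}\label{thm:single}
Let $b\ge1$. If a $b$-local profile has excess $\lambda=\eps n$ over $k$, then
\[
\Pr[S_{[n]}\ne\{0\}]\le\beta(\eps).
\]
\end{thm}

\begin{proof}[Proof of bound (a)]
Put $\kappa=k+\lambda\le n$. Since $\eta<1$, we have $N\ge n+m+1$.

For $0\le j\le n$ and $0\le a\le m+1$, choose a uniform $j$-subset $J\subseteq[n]$. Then sample $\bP_J$ and further points $O_1,\dots,O_a$, all without replacement. Let $S_{J,a}$ consist of the tuples in $S_J$ that vanish at $O_1,\dots,O_a$, and put
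\[
h(j,a)=\E\dim S_{J,a}.
\]
We have $h(j,m+1)=0$, and we set $h(j,a)=0$ for all larger $a$. The probability to be bounded is at most $h(n,0)$.

Let $j\ge1$ and $a\le m$, and let $O$ be one more point, uniform among the unused ones. Then
\[
h(j,a)-h(j,a+1)=\E\dim S_{J,a}(O).
\]
Choose $i\in[n]$ uniformly and independently. If $i\in J$, put $J'=J-i$. Otherwise obtain $J'$ by removing a uniform element from $J$. By symmetry, $(J',i)$ is uniform among the pairs with $|J'|=j-1$ and $i\notin J'$. We may therefore let $O$ play the role of $P_i$. Using $S_{J',a}\supseteq S_{J,a}$ and then the excess, we get
\begin{align*}
h(j-1,a)-h(j,a)
&=\E\dim\varphi_i\bigl(S_{J',a}(O)\bigr)
\ge\E\dim\varphi_i\bigl(S_{J,a}(O)\bigr)\\
&=\frac1n\,\E\,c\bigl(S_{J,a}(O)\bigr)
\ge\frac\kappa n\bigl(h(j,a)-h(j,a+1)\bigr).
\end{align*}
Hence, for all $j\ge1$ and $a\ge0$,
\[
h(j,a)\le\frac{n}{n+\kappa}\,h(j-1,a)+\frac{\kappa}{n+\kappa}\,h(j,a+1).
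\]
Consider the walk from $(n,0)$ that moves left with probability $n/(n+\kappa)$ and up otherwise. Let $(0,A)$ be its position after the $n$-th left step. Since $h$ is bounded, $h(n,0)\le\E\,h(0,A)$.

Suppose that some nonzero codeword vanishes at $O_1,\dots,O_{a-1}$. It is nonzero at $O_a$ with conditional probability at least $1-m/N\ge1-\eta$, and in that event the subcode vanishing at the chosen points loses a dimension. Thus $h(0,a)\le bk\Pr[\mathrm{Bin}(a,1-\eta)<k]$ for all $a$.

Mark each up step independently with probability $1-\eta$, and discard the unmarked up steps. Then $h(n,0)$ is at most $bk$ times the probability that fewer than $k$ marked steps precede the $n$-th left step. In that event, at most $k$ of the first $n+k$ remaining steps are marked. The remaining steps are marked independently with probability $\kappa'/(n+\kappa')$, where $\kappa'=(1-\eta)\kappa$. The expected number of marked steps among the first $n+k$ is
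\[
k+\frac{n(\kappa'-k)}{n+\kappa'}\ge k+\frac{(\eps-\eta)n}{2}.
\]
Hoeffding's inequality and $n+k\le2n$ give (a).
\end{proof}

\begin{proof}[Proof of bound (b)]
We may assume that $x:=8\eta/\eps<1$. Set
\[
\delta=\xi/4,\qquad
t=\lfloor\lambda-2\delta n\rfloor,\qquad
z=\delta^{-1}(n^2/x)^{1/(\delta n)},\qquad
Z_J=z^{\Lambda_J}\,\mathbf 1[S_J\ne\{0\}].
\]
For $i\in J$, let $Y$ be an auxiliary random subset of $J-i$ that contains each element independently with probability $\delta$. Define
\[
p_{J,i}=\Pr_Y\bigl[\,k\dim\chi_i(X_{J-i,Y})<\dim\varphi_i(X_{J-i,Y})\,\bigr].
\]
The space $X_{J-i,Y}$ is determined by $\bP_{J-i}$ and $Y$. Applying Lemma~\ref{lem:tensor}(2) to $\varphi_i(X_{J-i,Y})$ gives $\E[p_{J,i}\mid\bP_{J-i}]\le\eta$.

We verify~\eqref{eq:delete} with $\pi_{J,i}=p_{J,i}+x/n$. Fix the points and a set $J$ with $|J|=n-s$ and $s<t$. We may assume $S_J\ne\{0\}$. Write $B_i=B_{J,i}$, $r_i=r_{J,i}$ and $\Lambda=\Lambda_J\ge1$. By Lemma~\ref{lem:loo}(2),
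\begin{equation}\label{eq:gain}
Z_J\le z^{-|B_i|}Z_{J-i}\qquad\text{for all }i\in J.
\end{equation}

If $|B_i|>\delta n$ for some $i$, then $(t-s)Z_J\le nz^{-\delta n}Z_{J-i}\le(x/n)Z_{J-i}$, and~\eqref{eq:delete} holds.

Now suppose that $|B_i|\le\delta n$ for all $i\in J$. Fix $i$ and condition on $Y\supseteq B_i$, an event of probability $\delta^{|B_i|}$. By Lemma~\ref{lem:loo}(3), the event defining $p_{J,i}$ occurs whenever
\[
Q:=\dim\varphi_i(X_{J,Y})-kr_i
\]
is positive. Since $Q\le\Lambda$, this has conditional probability at least $\E[Q\mid Y\supseteq B_i]/\Lambda$.

By Lemma~\ref{lem:loo}(1), the codimension of $X_{J,Y}$ in $X_J$ is $\sum_{j\in Y}r_j$, and $\sum_{j\in J}r_j\le\Lambda$. The conditional mean of this codimension is therefore at most $\sum_{j\in B_i}r_j+\delta\Lambda$. It follows that
\begin{equation}\label{eq:one}
\delta^{-|B_i|}\,p_{J,i}\,\Lambda\ \ge\ \dim\varphi_i(X_J)-kr_i-\sum_{j\in B_i}r_j-\delta\Lambda.
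\end{equation}
We sum~\eqref{eq:one} over $i\in J$. The first terms contribute at least $(k+\lambda-s)\Lambda$ by Lemma~\ref{lem:tensor}(1). Next, $\sum_ikr_i\le k\Lambda$. By the symmetry in Lemma~\ref{lem:loo}(2),
\[
\sum_{i\in J}\sum_{j\in B_i}r_j=\sum_{j\in J}|B_j|\,r_j\le\delta n\Lambda.
\]
Altogether,
\[
\sum_{i\in J}\delta^{-|B_i|}p_{J,i}\ge\lambda-s-2\delta n\ge t-s.
\]
Multiplying by $Z_J$ and using~\eqref{eq:gain} with $z\ge1/\delta$ gives~\eqref{eq:delete}.

It remains to compute. The hypotheses give $n\ge256$, $\xi n\ge128$, $\eps n\ge256$ and $t\ge\eps n/2$. With $\theta=\eta+x/n$ we have
\[
\frac{en\theta}{t}\le ex\Bigl(\frac14+\frac{2}{\eps n}\Bigr)\le x.
\]
Since $Z_J\le z^{bk}$, Lemma~\ref{lem:delete} yields $\Pr[S_{[n]}\ne\{0\}]\le z^{bk}x^t$. Also $\delta n\ge2\sqrt n$, so $n^{2/(\delta n)}\le2$. Together with $k\le n$, this gives $z^{bk}\le(8/\xi)^{bk}x^{-b/\delta}$. Finally $b/\delta\le\xi n/16$, so
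\[
t-b/\delta\ge(\eps-\xi/2)n-1-\xi n/16\ge(\eps-\xi)n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of bound (c)]
We may assume that $x:=e\eta/\eps<1$. Let $W_J=\mathrm{span}_F(S_J)$ and $d_J=\dim_FW_J$. Set
\[
t=\lceil\lambda\rceil,\qquad z=t^2/\eta,\qquad Z_J=z^{d_J-1}\,\mathbf 1[S_J\ne\{0\}].
\]
Define
\[
p_{J,i}=\frac{\dim_F\varphi_i(W_{J-i})-r_{J,i}}{d_{J-i}},
\]
with $p_{J,i}=0$ if $d_{J-i}=0$. Lemma~\ref{lem:ag}(3), applied to $\varphi_i(S_{J-i})$, shows that $p_{J,i}\ge0$ and $\E[p_{J,i}\mid\bP_{J-i}]\le\eta$.

We verify~\eqref{eq:delete} with $\pi_{J,i}=p_{J,i}+\eta/t$, again assuming $S_J\ne\{0\}$. If $d_{J-i}>d_J$ for some $i$, then $(t-s)Z_J\le(t/z)Z_{J-i}=(\eta/t)Z_{J-i}$.

Otherwise $W_{J-i}=W_J$ and $Z_{J-i}=Z_J$ for all $i\in J$. Then $X_J\subseteq W_J\cap\cD^b$. Lemmas~\ref{lem:loo}(1) and~\ref{lem:ag}(1) give
\[
\sum_{i\in J}r_{J,i}\le kd_J-\dim S_J\le(k-1)d_J.
\]
By Lemma~\ref{lem:ag}(2), $\sum_{i\in J}p_{J,i}\ge\lambda-s+1\ge t-s$. So~\eqref{eq:delete} holds in both cases.

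Lemma~\ref{lem:delete}, with $M=z^{b-1}$ and $\theta=\eta(1+1/t)$, now gives
\[
\Pr[S_{[n]}\ne\{0\}]\le e\,z^{b-1}x^{\eps n}.
\]
Since $t\le\min\{n,2\eps n\}$, we have $z=et^2/(\eps x)\le6n^2/x$, and (c) follows.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The exponent $\eps n$ in Theorem~\ref{thm:single} cannot be increased, even in the AG case. Let $k\ge2$, and let $\eps n\le n-k$ be an integer. Choose $s\ge2n$ dividing $q-1$, with $q-1\ge sk$. Take $\Omega=\F_q^*$ and $\cD=\{f(X^s):\deg f<k\}$, so that $m=s(k-1)$. Let $V_i=\{0\}$ for $i\le k+\eps n$ and $V_i=\F_q^b$ otherwise. This profile has excess $\eps n$.

Some nonzero codeword has $m$ zeros that include $P_1,\dots,P_{k-1}$. Each of the next $\eps n+1$ points falls among these zeros with conditional probability at least $(m-n)/N\ge\eta/4$. Hence $\Pr[S_{[n]}\ne\{0\}]\ge(\eta/4)^{\eps n+1}$, and $\eta$ can be made arbitrarily small by increasing $q$.
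\end{rmk}

We pass from Theorem~\ref{thm:single} to general profiles by the quotient argument of~\cite{LMS}. For a subspace $W\subseteq\F_q^b$ and a real number $y$, put
\[
K_W=S_{[n]}\cap(\cD\otimes W),
\qquad
g_W(y)=\max_{T\subseteq W}\bigl(y\dim T-c(T)\bigr).
\]

\begin{lemma}\label{lem:quotient}
Let $0<\gamma\le1$, let $\cD'\subseteq\cD$ be a fixed subcode of dimension $j\ge1$, and let $T\subseteq W$ attain $g_W(j+\gamma n)$. With probability at least $1-\beta(\gamma)$, we have $K_W\cap(\cD')^b\subseteq\cD'\otimes T$.
\end{lemma}

\begin{proof}
We may assume $T\ne W$. Consider the profile $\bar V_i=((V_i\cap W)+T)/T$ on $W/T$. For $T\subseteq U\subseteq W$, the modular law gives
\[
\dim\bigl(\bar V_i\cap(U/T)\bigr)=\dim(V_i\cap U)-\dim(V_i\cap T).
\]
So the cost function of this profile satisfies $\bar c(U/T)=c(U)-c(T)$. By the choice of $T$, this is at least $(j+\gamma n)\dim(U/T)$. The quotient profile thus has excess $\gamma n$ over $j$.

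Each element of $K_W\cap(\cD')^b$ maps to a solution of the quotient profile in $\cD'\otimes(W/T)$. By Theorem~\ref{thm:single} applied to $\cD'$, all such solutions are zero except with probability $\beta(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~1]
Fix $\V\in\cF$ and take $W=\F_q^b$. Among the subspaces attaining $g_W(k+\eps n)$, let $T$ have the least dimension. Suppose that $T$ is separating. Then $R_{\V,T}\ge R+\eps$, so by~\eqref{eq:threshold} some $T'\subsetneq T$ satisfies
\[
c(T)-c(T')\ge(k+\eps n)(\dim T-\dim T').
\]
Then $T'$ also attains the maximum, a contradiction. Hence $T\subseteq\{x_u=x_v\}$ for some $u\ne v$.

By Lemma~\ref{lem:quotient}, except with probability $\beta(\eps)$, every $f\in S_{[n]}$ has $f_u=f_v$. If $\cC$ contained $\V$, lifting the columns of the witness to $\cD$ would give an element of $S_{[n]}$ with $f_u\ne f_v$. A union bound over $\cF$ finishes the proof.
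\end{proof}

\subsection{Above the random linear codes threshold}

The next lemma is a variant of~\cite[Lemma~5.10]{YZ}; see also the argument for nested codes in~\cite{GGSW}.

\begin{lemma}\label{lem:dimension}
Let $0<\gamma\le1$ and $\lambda=\gamma n$, and fix a profile and a subspace $W\subseteq\F_q^b$. With probability at least $1-k\beta(\gamma)$,
\[
\dim K_W\le g_W(k)+(\lambda+1)\dim W.
\]
\end{lemma}

\begin{proof}
Fix subcodes $\cD_0\subset\cD_1\subset\dots\subset\cD_k=\cD$ with $\dim\cD_j=j$. For $j\in[k]$, let $T_j$ attain $g_W(j+\lambda)$. Except with probability $k\beta(\gamma)$, Lemma~\ref{lem:quotient} gives $K_W\cap\cD_j^b\subseteq\cD_j\otimes T_j$ for all $j$. Reducing modulo $\cD_{j-1}^b$, we obtain
\[
\dim(K_W\cap\cD_j^b)-\dim(K_W\cap\cD_{j-1}^b)\le\dim T_j\le g_W(j+\lambda+1)-g_W(j+\lambda).
\]
Sum over $j$ and use $g_W\ge0$. This gives $\dim K_W\le g_W(k+\lambda+1)\le g_W(k)+(\lambda+1)\dim W$.
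\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~2]
Choose $\V\in\cF$ and a separating $U$ with $R_{\V,U}=R_\cP$. Counting equations gives $\dim K_U\ge\Phi:=k\dim U-c(U)$. By~\eqref{eq:threshold} and $R\ge R_\cP+\eps$, every $T\subsetneq U$ satisfies $k\dim T-c(T)\le\Phi-\eps n$.

Put $\gamma=\eps/(2b)$ and $\lambda=\gamma n$. For $u<v$, the space $H_{uv}=\{x\in U:x_u=x_v\}$ is a proper subspace of $U$. Except with probability $k\beta(\gamma)$ for each pair, Lemma~\ref{lem:dimension} gives
\[
\dim K_{H_{uv}}\le\Phi-\eps n+(\lambda+1)(b-1).
\]
Let $\mathcal N$ be the kernel of the puncturing map $\cD\to\cC$. Apply the same lemma to the zero profile and a line $W$. Here $g_W(k)=0$ because $k\le n$, so $\dim\mathcal N\le\lambda+1$ except with probability $k\beta(\gamma)$. The total failure probability is at most $b^2k\beta(\gamma)$.

Outside these events, the space $\{f\in K_U:f_u-f_v\in\mathcal N\}$ has dimension at most
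\[
\dim K_{H_{uv}}+\dim\mathcal N\le\Phi-\eps n/2+b\le\dim K_U-b.
\]
Since $\binom b2q^{-b}<1$, these $\binom b2$ spaces do not cover $K_U$. An element outside their union punctures to $b$ distinct codewords of $\cC$ that satisfy $\V$.
\end{proof}

\subsection{List-decoding and list-recovery consequences}\label{sec:consequences}

\begin{cor}\label{cor:LR}
Fix $\ell,L\ge1$ and $0<\eps\le1$, and put $b=L+1$. Let $\cP$ be the failure of $(\rho,\ell,L)$ list recoverability, ordinary or average weight, and let $R\le R_\cP-\eps$. Assume that either
\begin{enumerate}
\item $\cD$ is any linear code and $\displaystyle\eta\le\frac\eps8\Bigl(\frac{\eps}{32(\ell+1)}\Bigr)^{2b/\eps}$, or
\item we are in the AG case and $\displaystyle\eta\le\frac\eps e\,(2\ell+2)^{-b/\eps}$.
\end{enumerate}
Then $\Pr[\cC\in\cP]\le2^{-n}$ for all sufficiently large $n$.
\end{cor}

\begin{proof}
Combine~\eqref{eq:count} with part~1 of Theorem~\ref{thm:main}. In the first case, bound (b) with $\xi=\eps/2$ gives $2^{-bn}$. In the second case, bound (c) gives $2^{-bn}(6n^2)^b(2\ell+2)^{b^2/\eps}$. Recall that $b\ge2$.
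\end{proof}

\begin{cor}\label{cor:LD}
Let $R+\eps<1$, and assume either condition of Corollary~\ref{cor:LR} with $\ell=1$. For all sufficiently large $n$, with probability at least $1-2^{-n}$, the code $\cC$ is
\[
\Bigl(\tfrac{L}{L+1}(1-R-\eps),\,L\Bigr)\text{ average weight list decodable.}
\]
\end{cor}

\begin{proof}
For this radius, Theorem~\ref{thm:LD} gives $R_\cP\ge R+\eps$.
\end{proof}

The first condition of Corollary~\ref{cor:LR} does not involve $q$. For $N\ge2n$ it is met, for example, by every MDS code of sufficiently small constant rate, and by every Reed--Muller code whose degree is a sufficiently small constant fraction of $q$.

For the second condition, let $\eta_0$ denote its right side, and let $q\ge64/\eta_0^2$ be a square. The Garcia--Stichtenoth tower~\cite{GS} contains a function field with $N\ge8n/\eta_0$ rational places besides $P_\infty$ and genus $\mathfrak g\le\eta_0N/4$. By the Riemann--Roch theorem, $\cL(mP_\infty)$ has a $k$-dimensional subspace for $m=k+\mathfrak g$, and then $\eta\le\eta_0$. Thus alphabets of size $O(\eps^{-2})(2\ell+2)^{2(L+1)/\eps}$ suffice for AG codes. For $\ell=1$ this recovers, up to the constant in the exponent, the field size $\exp(O(1/\eps^2))$ of~\cite{BDGZ} at list size $O(1/\eps)$.

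\end{document}
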